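\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RX}{\mathcal{R}_X}
\newcommand{\Ralg}{\mathcal{R}_{X,alg}}
\newcommand{\BX}{\mathcal{B}(\ell^2(X))}
\DeclareMathOperator{\Tr}{Tr}

\title[Two-to-one maps and paradoxicality]{Two-to-one maps and paradoxicality
in inverse semigroups and C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara, Lled\'o and Mart\'inez showed that seven amenability conditions on a
representation of an inverse semigroup on a set $X$, and on the associated
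algebra $\RX$, are equivalent. We give a short, self-contained proof of their
theorem. If the F\o lner condition fails, an exchange argument turns the
identity map of $X$ into an exactly two-to-one map given piecewise by the
semigroup. If it holds, F\o lner subspaces and a hypertrace can be written down
directly. The proof uses no type semigroup, no Hahn--Banach argument, and
neither Hall's theorem nor the Cantor--Bernstein theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By theorems of Tarski \cite{T38} and F\o lner \cite{F55}, a group that is not
amenable in the sense of von Neumann \cite{N29} is paradoxical, while an
amenable one contains almost invariant finite sets. This dichotomy is also
visible in operator algebras. Elek \cite{E97} detected it in the $K_0$-group of
the translation algebra, and R\o rdam and Sierakowski \cite{RS12} in the proper
infiniteness of the uniform Roe algebra. Ara, Li, Lled\'o and Wu
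\cite{ALLW18,ALLW18R} obtained the corresponding results for metric spaces.

Ara, Lled\'o and Mart\'inez \cite{ALM} carried the dichotomy over to an inverse
semigroup $S$ represented by partial bijections of a set $X$. Here the uniform
Roe algebra is replaced by the closure $\RX$ of the $*$-algebra $\Ralg$
generated by $S$ and $\ell^\infty(X)$ on $\ell^2(X)$. The purpose of this
article is to simplify the proof of their main result, \cite[Theorem~1]{ALM}.

\begin{thmintro}[cf., Theorem~\ref{thm:main}]\label{thm:intro}
For a representation $\alpha\colon S\to\mathcal I(X)$ of a countable inverse
semigroup with identity, the following are equivalent:
\begin{enumerate}
\item $X$ is $S$-domain measurable.
\item $X$ is not $S$-paradoxical.
\item $X$ is $S$-domain F\o lner.
\item $\Ralg$ is algebraically amenable.
\item $\RX$ has an amenable trace.
\item $\RX$ is not properly infinite.
\item $[0]\neq[1]$ in $K_0(\RX)$.
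\end{enumerate}
\end{thmintro}

The difficulty lies in obtaining (3) from the other conditions. In \cite{ALM}
one passes from (2) to (1) through a type semigroup, using a Cantor--Bernstein
theorem, K\"onig's matching theorem and Tarski's theorem on monoids. One then
passes from (1) to (3) by Day's convexity argument and a refinement of
Namioka's trick. Condition (4) is linked back to the others by
\cite[Theorem~3.17]{ALLW18R}.

A shorter route from (2) to (3) is known. It goes back to Deuber, Simonovits
and S\'os \cite{DSS95} and, for pseudogroups, to Ceccherini-Silberstein,
Grigorchuk and de la Harpe \cite{CGH99}; see also \cite[\S4.9]{CC10} and the
version in \cite[\S2]{ALLW18}, which follows Kerr and Li \cite{KL16}. These are
the proofs closest to ours. If (3) fails, some finite subset of $S$ doubles the
size of every finite subset of $X$. Hall's marriage theorem, extended to
infinite graphs, then places two disjoint copies of $X$ inside $X$. Finally a
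Cantor--Bernstein argument absorbs the points left over. (In \cite{CC10} these
steps are packaged as Hall's harem theorem.) The last step matters for (7),
since a properly infinite algebra need not have $[1]=[0]$.

We keep the doubling step and replace the matching theory by one extremal
argument, Proposition~\ref{prop:two}. Rather than enlarging a partial matching,
we work with maps $X\to X$ that are \emph{defined everywhere} and have at most
two points in each fiber. The identity is such a map, and the exchanges we
perform keep maps everywhere defined, so no points are ever left over. The
result is a pair of isometries in $\Ralg$ satisfying the Cuntz relations, which
rules out (4), (6) and (7) at once. In the other direction, one left ideal of
matrix units converts any F\o lner sequence into F\o lner subspaces. This
removes the reduction to F\o lner sets lying in a single orbit made in
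\cite[\S5.1]{ALM}.

Several ingredients are borrowed. The statement of Proposition~\ref{prop:two}
is a case of the harem theorem \cite[Theorem~H.4.2]{CC10}. Our exchange is an
augmenting path \cite{B57}, and it exploits the familiar fact that augmenting
never uncovers a matched vertex (cf., \cite{MD58}). The use of compactness
follows Halmos and Vaughan \cite{HV50}, and the hypertrace is obtained as in
Connes \cite{C76}. That proper infiniteness obstructs algebraic amenability is
in \cite{ALLW18}, and the routine implications between (1), (2), (5), (6) and
(7) are as in \cite{ALM}. The contribution here is the direct proof of
Proposition~\ref{prop:two} and the resulting shorter proof of
Theorem~\ref{thm:intro}. All steps are proved below, assuming only Tychonoff's
theorem, weak-$*$ compactness of state spaces and the definition of $K_0$.

Section~\ref{sec:inv} contains the combinatorial part of the argument. In
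Section~\ref{sec:cstar} we turn to the algebras and prove
Theorem~\ref{thm:intro}.

\smallskip
\noindent\textbf{Conventions:} $S$ is a countable inverse semigroup with
identity $1$, and $X$ is a non-empty set of any cardinality. We write
$\mathcal I(X)$ for the inverse semigroup of partial bijections of $X$ and
$\sqcup$ for disjoint unions. Measures are finitely additive.

\section{Inverse semigroups}\label{sec:inv}

We first fix the terminology, which is that of \cite{ALM}. We then show how a
failure of the F\o lner condition produces a paradoxical decomposition that
uses every point of $X$.

\subsection{Representations and the F\o lner condition}

Fix a representation, i.e., a unital homomorphism
$\alpha\colon S\to\mathcal I(X)$. Each $\alpha_s$ is a bijection
$D_{s^*s}\to D_{ss^*}$ between subsets of $X$, with inverse $\alpha_{s^*}$. We
abbreviate $\alpha_s(x)$ to $sx$. For $K\subset S$ and $B\subset X$ put
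\[
KB:=\{sx \mid s\in K,\ x\in B\cap D_{s^*s}\},\qquad
sB:=\{s\}B,\qquad Kx:=K\{x\}.
\]
Then $K(LB)=(KL)B$. Call $K\subset S$ \emph{admissible} if it is finite and
$1\in K=K^*$. Powers of admissible sets are admissible, and for such $K$
\begin{equation}\label{eq:sym}
x\in Kx,\qquad |Kx|<\infty,\qquad y\in Kx\iff x\in Ky .
\end{equation}

\begin{definition}
The set $X$ is called
\begin{enumerate}
\item \emph{$S$-domain measurable} if some probability measure $\mu$, defined
on all subsets of $X$, satisfies $\mu(sB)=\mu(B)$ whenever $s\in S$ and
$B\subset D_{s^*s}$;
\item \emph{$S$-paradoxical} if there are $s_i,t_j\in S$ and pairwise disjoint
sets $A_1,\dots,A_n$, $B_1,\dots,B_m$, with $A_i\subset D_{s_i^*s_i}$ and
$B_j\subset D_{t_j^*t_j}$, such that
$X=\bigsqcup_i s_iA_i=\bigsqcup_j t_jB_j$;
\item \emph{$S$-domain F\o lner} if it has a \emph{F\o lner sequence}, i.e.,
finite non-empty subsets $F_n$ with $|sF_n\setminus F_n|/|F_n|\to0$ for each
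$s\in S$.
\end{enumerate}
\end{definition}

The following is the usual doubling step (cf., \cite{CGH99}).

\begin{lemma}\label{lem:double}
If $X$ is not $S$-domain F\o lner, there is an admissible $K\subset S$ such
that
\begin{equation}\label{eq:double}
|KF|\ge 2|F|\quad\text{for every finite } F\subset X.
\end{equation}
\end{lemma}

\begin{proof}
Suppose there is no such $K$, and write $S$ as an increasing union of
admissible sets $K_n$. Since \eqref{eq:double} fails for the power $K_n^n$,
there is a finite set $E_n$, necessarily non-empty, with $|K_n^nE_n|<2|E_n|$.
Hence one of the $n$ sets $E_n,K_nE_n,\dots,K_n^{n-1}E_n$, call it $F_n$,
satisfies $|K_nF_n|<2^{1/n}|F_n|$. Thus
$|sF_n\setminus F_n|<(2^{1/n}-1)|F_n|$ for $s\in K_n$, and $(F_n)$ is a
F\o lner sequence.
\end{proof}

\subsection{Two-to-one maps}

The next result is the core of the article.

\begin{proposition}\label{prop:two}
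Let $K$ be an admissible set satisfying \eqref{eq:double}. Then there is a map
$p\colon X\to X$ such that $p(y)\in Ky$ for all $y$ and $|p^{-1}(x)|=2$ for
all $x$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of maps $p\in\prod_{y\in X}Ky$ whose fibers have at
most two points. It contains the identity. For finite $A\subset X$ put
\[
\Omega_A:=\{p\in\Omega \mid |p^{-1}(x)|=2 \text{ for all } x\in A\}.
\]
By \eqref{eq:sym} we have $p^{-1}(x)\subset Kx$, so each fiber depends on
finitely many coordinates of $p$. Hence $\Omega_A$ is closed in the compact
space $\prod_y Ky$. As $\Omega_A\cap\Omega_B=\Omega_{A\cup B}$, it suffices to
show that every $\Omega_A$ is non-empty.

Choose $p\in\Omega$ maximizing the integer $|p^{-1}(A)|\le 2|A|$, and suppose
that $|p^{-1}(x_0)|<2$ for some $x_0\in A$. Let $F$ be the set of endpoints of
the chains
\[
x_0,x_1,\dots,x_n\quad(n\ge0)\qquad\text{with}\quad x_{i+1}\in p(Kx_i).
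\]
Then $x_0\in F$ and $KF\subset p^{-1}(F)$. If $F$ were finite, we would get
$|KF|\le|p^{-1}(F)|<2|F|$, contrary to \eqref{eq:double}. So some chain ends
outside $A$. Take a shortest one; its points $x_0,\dots,x_n$ are distinct.

For $0\le i<n$ pick $y_i\in Kx_i$ with $p(y_i)=x_{i+1}$. The $y_i$ are distinct
because their images are, and $x_i\in Ky_i$ by \eqref{eq:sym}. Define $q$ by
$q(y_i):=x_i$ and $q:=p$ elsewhere. In passing from $p$ to $q$, the fiber over
$x_0$ gains a point, the fiber over $x_n\notin A$ loses a point, and all other
fibers keep their size. So $q\in\Omega$ and $|q^{-1}(A)|=|p^{-1}(A)|+1$, a
contradiction. Therefore $p\in\Omega_A$.
\end{proof}

\begin{theorem}\label{thm:par}
If $X$ is not $S$-domain F\o lner, there are a finite $K\subset S$ and sets
$A_{i,s}\subset D_{s^*s}$, where $i\in\{1,2\}$ and $s\in K$, such that
\begin{equation}\label{eq:par}
X=\bigsqcup_{i,s}A_{i,s}=\bigsqcup_{s}sA_{1,s}=\bigsqcup_{s}sA_{2,s}.
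\end{equation}
In particular, $X$ is $S$-paradoxical.
\end{theorem}

\begin{proof}
Take $K$ and $p$ from Lemma~\ref{lem:double} and Proposition~\ref{prop:two}.
Split each fiber of $p$ to write $X=X_1\sqcup X_2$, where $p$ maps each $X_i$
bijectively onto $X$. For every $y$ choose $s_y\in K$ with $p(y)=s_yy$, and put
$A_{i,s}:=\{y\in X_i\mid s_y=s\}$.
\end{proof}

\section{\texorpdfstring{C$^*$}{C*}-algebras and traces}\label{sec:cstar}

Let $\{\delta_x\}_{x\in X}$ be the standard basis of $\ell^2(X)$. Define
$V_s\delta_x:=\delta_{sx}$ for $x\in D_{s^*s}$ and $V_s\delta_x:=0$ otherwise,
so that $V_s^*=V_{s^*}$. Let $\ell^\infty(X)$ act by multiplication, and let
$P_B$ be the projection onto $\ell^2(B)$. The operators $V_s$ and
$f\in\ell^\infty(X)$ generate an algebra $\Ralg$, which is closed under
adjoints. Its norm closure is $\RX$.

\begin{definition}
\begin{enumerate}
\item $\Ralg$ is \emph{algebraically amenable} if, given $\varepsilon>0$ and a
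finite $\mathcal F\subset\Ralg$, some finite dimensional subspace
$0\ne W\subset\Ralg$ satisfies $\dim(AW+W)\le(1+\varepsilon)\dim W$ for all
$A\in\mathcal F$.
\item An \emph{amenable trace} on $\RX$ is the restriction of a
\emph{hypertrace}, i.e., of a state $\phi$ on $\BX$ with $\phi(AT)=\phi(TA)$
for all $A\in\RX$ and $T\in\BX$.
\item $\RX$ is \emph{properly infinite} if it contains isometries $Z_1,Z_2$
with $Z_1Z_1^*+Z_2Z_2^*\le1$.
\end{enumerate}
\end{definition}

\subsection{F\o lner subspaces and hypertraces}

We need two consequences of the existence of a F\o lner sequence.

\begin{lemma}\label{lem:alg}
If $X$ is $S$-domain F\o lner, then $\Ralg$ is algebraically amenable.
\end{lemma}

\begin{proof}
The orbits $Sx$ partition $X$. Choose a point in each orbit, and let $r(x)$ be
the one chosen in $Sx$. Let $M_x$ be the matrix unit sending $\delta_{r(x)}$ to
$\delta_x$. It lies in $\Ralg$, since $M_x=V_tP_{\{r(x)\}}$ for any $t\in S$
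with $t\,r(x)=x$. The $M_x$ are linearly independent, and
\[
fM_x=f(x)M_x,\qquad
V_sM_x=\begin{cases}M_{sx}&\text{if }x\in D_{s^*s},\\
0&\text{otherwise.}\end{cases}
\]
Put $W(F):=\operatorname{span}\{M_x\mid x\in F\}$. For each $A\in\Ralg$ there
is a finite set $K\subset S$, containing $1$, such that $AW(F)\subset W(KF)$
for all $F$. Indeed, this holds for the generators, and if $K,L$ work for two
elements, then $K\cup L$ works for their sum and $KL$ for their product. For a
F\o lner sequence $(F_n)$ it follows that
\[
\frac{\dim\big(AW(F_n)+W(F_n)\big)}{\dim W(F_n)}\le\frac{|KF_n|}{|F_n|}
\le1+\sum_{s\in K}\frac{|sF_n\setminus F_n|}{|F_n|}\longrightarrow1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:trace}
If $X$ is $S$-domain F\o lner, then $\RX$ has an amenable trace.
\end{lemma}

\begin{proof}
Let $(F_n)$ be a F\o lner sequence, and let $\phi$ be a weak-$*$ cluster point
of the states $\phi_n(T):=\Tr(P_{F_n}T)/|F_n|$ on $\BX$. The operators $A$
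satisfying $\phi(AT)=\phi(TA)$ for all $T$ form a norm closed algebra, so it is
enough to consider generators. We have
\[
\phi_n(AT-TA)=\Tr\big((P_{F_n}A-AP_{F_n})T\big)/|F_n|,
\]
which vanishes for $A\in\ell^\infty(X)$. For $A=V_s$, the identity
$P_FV_s-V_sP_F=V_sP_{s^*F\setminus F}-P_{sF\setminus F}V_s$ gives
\[
|\phi_n(V_sT-TV_s)|\le
\frac{|s^*F_n\setminus F_n|+|sF_n\setminus F_n|}{|F_n|}\,\|T\|
\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{The dichotomy}

It remains to put the pieces together.

\begin{theorem}\label{thm:main}
Conditions \textup{(1)--(7)} of Theorem~\ref{thm:intro} are equivalent.
\end{theorem}

\begin{proof}
(3) $\Rightarrow$ (4), (5). These are Lemmas~\ref{lem:alg}
and~\ref{lem:trace}.

(5) $\Rightarrow$ (1), (6), (7). Let $\tau$ be a tracial state on $\RX$ and put
$\mu(B):=\tau(P_B)$. If $B\subset D_{s^*s}$, then $U:=V_sP_B$ satisfies
$U^*U=P_B$ and $UU^*=P_{sB}$. Hence $\mu(sB)=\mu(B)$, which is (1). Isometries
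with $Z_1Z_1^*+Z_2Z_2^*\le1$ would give $2\le\tau(1)=1$, so (6) holds.
Finally, $\tau$ induces a homomorphism $K_0(\RX)\to\mathbb R$ sending $[1]$ to
$1$, which proves (7).

(1) $\Rightarrow$ (2). A paradoxical decomposition would give
$1\ge\sum_i\mu(s_iA_i)+\sum_j\mu(t_jB_j)=2$.

So (3) implies all the other conditions, and (5) $\Rightarrow$ (1)
$\Rightarrow$ (2). Only the following implications are left.

(2), (4), (6) or (7) $\Rightarrow$ (3). Suppose (3) fails. By
Theorem~\ref{thm:par}, so does (2). With the sets of that theorem, put
$X_i:=\bigsqcup_sA_{i,s}$ and
\[
Z_i:=\sum_{s\in K}P_{A_{i,s}}V_s^*\in\Ralg\qquad(i=1,2).
\]
By \eqref{eq:par}, $Z_i$ maps the basis of $\ell^2(X)$ bijectively onto that of
$\ell^2(X_i)$, and $X=X_1\sqcup X_2$. Therefore
\[
Z_1^*Z_1=Z_2^*Z_2=1,\qquad Z_1^*Z_2=Z_2^*Z_1=0,\qquad Z_1Z_1^*+Z_2Z_2^*=1 .
\]
Thus $\RX$ is properly infinite and $[1]=[1]+[1]$ in $K_0(\RX)$, so (6) and (7)
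fail. Lastly, let $0\neq W\subset\Ralg$ be a finite dimensional subspace with
$\dim(Z_iW+W)\le(1+\varepsilon)\dim W$ for $i=1,2$. The map
$(A,B)\mapsto Z_1A+Z_2B$ is injective, since left multiplication by $Z_1^*$ and
$Z_2^*$ recovers $A$ and $B$. Hence
\[
2\dim W\le\dim(W+Z_1W+Z_2W)\le(1+2\varepsilon)\dim W .
\]
This forces $\varepsilon\ge1/2$, so (4) fails as well.
\end{proof}

\begin{remark}
Countability of $S$ served only to obtain F\o lner \emph{sequences}. For an
arbitrary inverse semigroup with identity, index the sets in the proof of
Lemma~\ref{lem:double} by the pairs $(K,n)$, with $K$ admissible and $n\geq1$.
The same proof then gives Theorem~\ref{thm:intro}, with F\o lner nets in (3).
\end{remark}

\end{document}
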